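\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Al}{\mathfrak A}
\newcommand{\U}{\mathbb U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\par\smallskip}

\title{Spin characters of infinite wreath products and of their canonical subgroups, including all $G(m,p,\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
{\small\noindent{\bf Abstract.}
Let $T$ be any group, and let $N$ be any normal subgroup of the finitary wreath product $\Sy_\infty(T)$ that is not contained in the base group. We determine $H^2(N,U(1))$. For each of its classes we give all indecomposable projective characters (= spin characters) of $N$ by an explicit formula of Thoma type, and we decide when two parameters give the same character. For cyclic $T$ this completes the classification for the complex reflection groups $G(m,p,\infty)$ and proves a conjecture of Hirai and Hora. For finite $T$ the spin characters are exactly the pointwise limits of normalized irreducible spin characters of the finite subgroups $N\cap\Sy_n(T)$.}
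\end{quotation}

\begin{quotation}
{\small\noindent{\bf Table of Contents}

\noindent Part I\quad Spin types of canonical subgroups of $\Sy_\infty(T)$

1\quad Canonical subgroups and the commutator form

2\quad Graded extensions and classification of spin types

\noindent Part II\quad Spin characters of canonical subgroups of $\Sy_\infty(T)$

3\quad Preliminaries to Part II

4\quad Parameter spaces and the character formula

5\quad Spin characters of graded extensions with $\nu=0$

6\quad Spin characters of graded extensions with $\nu=1$

7\quad Limits of irreducible spin characters

8\quad Summary for $G(m,p,\infty)$ and comparison with earlier works}
\end{quotation}

\hd{Introduction.}
The spin characters of a group are the normalized traces of its projective factor representations of finite type. For $\Sy_\infty$ the ordinary ones were found by Thoma [17] and the properly projective ones by Nazarov [13]. All spin types of $G(m,1,\infty)=\Sy_\infty(\Z_m)$ were treated by Dudko and Nessonov [5] and by Hirai and Hora [9]. The latter authors also pass to the complex reflection groups $G(m,p,\infty)$ by restriction. This leaves a gap. When $p$ and $m/p$ are both even, four of the eight spin types of $G(m,p,\infty)$ do not come from $G(m,1,\infty)$, and they are the subject of [9, Conjecture 15.17]. For wreath products with a general group $T$, the classifications known to us [2, 4, 7] concern ordinary characters only.

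Here the group $T$, the subgroup and the spin type are all arbitrary. Put $G=\Sy_\infty(T)$ and $A=G/[G,G]$, and let $N$ be the inverse image in $G$ of a subgroup $B\subset A$.

The main points of Part I are as follows.

(1) In a central extension $\wt N$ of $N$ by the circle group $\U$, elements with disjoint supports commute up to a bicharacter $b$ of $B$ (Lemma 1.2). Its radical $B_0$ defines a subgroup $N_0\subset N$.

(2) The spin types of $N$ correspond bijectively to triples
\[
([\wt T],\varepsilon,[\omega])\in H^2(T,\U)\times{\rm Hom}(A,\Z_2)\times H^2(B,\U).
\]
Although $\wt N$ need not extend to $G$, its part over $N_0$ always does (Theorem 2.4).

The main points of Part II are as follows.

(3) The spin characters of $\wt N$ are parametrized by $\cP(\wt T,\varepsilon)/B_0^\perp$. A point of $\cP(\wt T,\varepsilon)$ consists of a decreasing sequence for each finite-dimensional irreducible (graded) representation of $\wt T$, and one positive-definite class function on $\wt T$. The character vanishes outside $N_0$ and is an explicit product over cycles on $N_0$. This is our main theorem, Theorem 4.3.

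(4) The proof reduces every case to one $\Z_2$-graded form of Thoma's theorem, proved in \S5. No earlier classification of characters is used.

(5) One factorization criterion for extremality holds for all spin types (Theorem 3.2). For finite $T$, the limits of normalized irreducible spin characters are exactly the spin characters (Theorem 7.1).

(6) Tables 8.1 and 8.2 list the spin characters of $G(m,p,\infty)$ for all $p\,|\,m$ and all spin types. Conjecture 15.17 of [9] is true (Theorem 8.3).

Earlier works, and the ideas borrowed from them, are discussed in \S8.3. Numbered references to [9] follow its arXiv version.

\part{\Large Spin types of canonical subgroups of $\Sy_\infty(T)$}

\section{\large Canonical subgroups and the commutator form}

\hd{1.1. Canonical subgroups.}
Let $T$ be a group of any cardinality, without topology. Let $D$ be the restricted direct product of copies $T_j$ $(j\ge1)$ of $T$, and put $G=\Sy_\infty(T)=D\rtimes\Sy_\infty$. We write $t_j\in T_j$ for the copy of $t\in T$, so that $\sigma t_j\sigma^{-1}=t_{\sigma(j)}$, and we put $s_i=(i\ \,i{+}1)$.

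The support of $d\sigma$ consists of the points moved by $\sigma$ and the points where $d$ has a non-trivial component. Two elements are {\it disjoint} if their supports are. The elements supported in a set $J$ form a subgroup $G_J$, and $G_n=G_{[1,n]}$.

The {\it degree} is the homomorphism
\[
\deg:G\longrightarrow A:=T/[T,T]\oplus\Z_2
\]
sending $t_j$ to the class of $t$ and each transposition to the generator $s$ of $\Z_2$. We write $A$ additively. Every degree is attained by an element supported in any given two-point set. For a subgroup $B\subset A$ we call $G^B=\deg^{-1}(B)$ a {\it canonical subgroup}. We put $H=\ker\deg$.

\hd{Lemma 1.1.}
{\it The group $H$ is perfect. The canonical subgroups are exactly the normal subgroups of $G$ not contained in $D$.}

\pf
Let $H'\subset H$ be the normal closure of $\Al_\infty$ in $G$. Modulo $H'$, the element $t_j$ does not depend on $j$, and all transpositions coincide. Since disjoint elements commute, $G/H'$ is abelian. It is generated by the images of $T_1$ and $s_1$, so $H'=H$. Thus $H$ is generated by perfect subgroups and is perfect.

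Suppose that a normal subgroup contains $g=d\sigma$ with $\sigma(i)\ne i$. For $j\notin\supp g$, the commutator of $g$ and $(i\ j)$ is conjugate under $T_{\sigma(i)}$ to a 3-cycle. So the subgroup contains $H'$.
\epf

\hd{1.2. The commutator form.}
An {\it extension} of a group $L$ will mean a central extension $1\to\U\to\wt L\to L\to1$. Its class in $H^2(L,\U)$ is its {\it spin type}. An element of an extension has the support and the degree of its image.

For commuting $g,h\in L$, let $\langle g,h\rangle=\tilde g\tilde h\tilde g^{-1}\tilde h^{-1}\in\U$, where $\tilde g,\tilde h$ are any lifts. This symbol is multiplicative in each variable, is invariant under simultaneous conjugation, and satisfies $\langle h,g\rangle=\langle g,h\rangle^{-1}$.

\hd{Lemma 1.2.}
{\it Let $\wt N$ be an extension of $N=G^B$. There is a bicharacter $b:B\times B\to\U$, with $b(x,y)b(y,x)=1$, such that $\langle g,h\rangle=b(\deg g,\deg h)$ for all disjoint $g,h\in N$.}

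\pf
For fixed $g$, the map $h\mapsto\langle g,h\rangle$ is a homomorphism on the group of elements of $N$ disjoint from $g$. The elements of degree $0$ in that group form a copy of $H$, which is perfect. So $\langle g,h\rangle$ depends on $h$ only through $\deg h$. The same holds with $g$ and $h$ exchanged.

Let $(g,h)$ and $(g',h')$ be disjoint pairs with the same degrees. Choose $h''$ of degree $\deg h$ disjoint from $g$ and $g'$. Then $\langle g,h\rangle=\langle g,h''\rangle=\langle g',h''\rangle=\langle g',h'\rangle$. So $b$ is well defined, and it inherits its properties from $\langle\ ,\ \rangle$.
\epf

We call $b$ the {\it form} of $\wt N$ and put
\[
B_0=\{x\in B\,;\ b(x,y)=1\ \ (y\in B)\},\qquad N_0=G^{B_0}.
\]
Let $\wt H\subset\wt N_0\subset\wt N$ be the inverse images of $H\subset N_0\subset N$. We shall often use the following fact:
\[
\text{an element of $\wt N_0$ commutes with every element of $\wt N$ disjoint from it.}\tag{1.1}
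\]

\section{\large Graded extensions and classification of spin types}

\hd{2.1. Graded extensions of $G$.}
For a homomorphism $\varepsilon:A\to\Z_2=\{0,1\}$ put
\[
|g|=\varepsilon(\deg g),\qquad |t|=|t_1|\quad(t\in T),\qquad \nu=|s_1|.
\]
We call an element {\it even} or {\it odd} according to this parity. An extension of $G$ is {\it $\varepsilon$-graded} if its form is $(-1)^{\varepsilon(x)\varepsilon(y)}$. The radical of this form is $\ker\varepsilon$.

\hd{Proposition 2.1.}
{\it For every extension $\wt T$ of $T$ and every $\varepsilon$ there is, up to isomorphism, exactly one $\varepsilon$-graded extension $\wt G(\wt T,\varepsilon)$ whose restriction to $T_1$ is $\wt T$. It is generated by copies $\wt T_j$ of $\wt T$, sharing the central subgroup $\U$, and by lifts $r_i$ of $s_i$. Its defining relations are, for $t,t'\in\wt T$,}
\begin{gather*}
t_jt'_k=(-1)^{|t||t'|}\,t'_kt_j\quad(j\ne k),\qquad
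r_it_jr_i^{-1}=(-1)^{\nu|t|}\,t_{s_i(j)},\tag{2.1}\\
r_i^2=1,\quad r_ir_{i+1}r_i=r_{i+1}r_ir_{i+1},\quad r_ir_k=(-1)^\nu r_kr_i\quad(|i-k|\ge2).\tag{2.2}
\end{gather*}

\pf
The first relation in (2.1) defines an extension $\wt D$ of $D$. The relations (2.2) define $\Sy_\infty$ if $\nu=0$, and Schur's double cover of $\Sy_\infty$ if $\nu=1$. This group acts on $\wt D$ by $t_j\mapsto(-1)^{|\sigma||t|}t_{\sigma(j)}$. Form the semidirect product, and if $\nu=1$ identify the central element of the cover with $-1\in\U$. We obtain an extension of $G$ with the stated presentation. The relations show that its form is $(-1)^{\varepsilon(x)\varepsilon(y)}$ on generators of $A$, hence everywhere.

Conversely, take an $\varepsilon$-graded extension with restriction $\wt T_1=\wt T$. Choose lifts $r_i$ with $r_i^2=1$. The two sides of the braid relation are involutions with the same image, so they differ by a sign. Changing the signs of $r_2,r_3,\ldots$ in turn gives the braid relations. Define $t_{j+1}=(-1)^{\nu|t|}r_jt_jr_j$. Each remaining relation follows from this definition or involves disjoint elements. So we get a morphism of extensions from $\wt G(\wt T,\varepsilon)$, and such a morphism is an isomorphism.
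\epf

The same relations, with supports in $[1,n]$, define the inverse image $\wt G_n$ of $G_n$.

\hd{2.2. Extending from $H$ to $G$.}
For $g\in G_n$ with $n$ even, let $g'$ and $g''$ be the translates of $g$ by $n$ and by $2n$. The elements $g^{-1}g'$ and $g^{-1}g''$ lie in $H$ and commute.

\hd{Lemma 2.2.}
{\it For an extension $\wt H$ of $H$, the formula
\[
(-1)^{|g|}=\langle g^{-1}g'',\,g^{-1}g'\rangle\tag{2.3}
\]
defines a homomorphism $g\mapsto|g|=\varepsilon(\deg g)$ from $G$ to $\Z_2$. If $\wt H$ is the restriction of an extension of $G^B$ with form $b$, then $b(x,x)=(-1)^{\varepsilon(x)}$ for $x\in B$.}

\pf
The pairs $(g',g'')$ obtained from two values of $n$ are conjugate under an even permutation disjoint from $g$. So the right side of (2.3) does not depend on $n$.

Let $w\in\Al_\infty$ be the involution exchanging $j+n$ and $j+2n$ for $1\le j\le n$. Let $a$ be a lift of $g^{-1}g'$, and put $a'=\tilde wa\tilde w^{-1}$, a lift of $g^{-1}g''$. Since $\tilde w^2$ is central, $\tilde w(aa')\tilde w^{-1}=a'a$. Hence
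\[
\langle g^{-1}g'',g^{-1}g'\rangle=\langle w,v(g)\rangle,\qquad v(g):=g^{-2}g'g''.
\]
This number is $\pm1$ because $w^2=e$. For $g,h\in G_n$, the elements $v(g)v(h)$ and $v(gh)$ differ by an element of $H\cap G_n$, which is disjoint from $w$. By (1.1), $g\mapsto\langle w,v(g)\rangle$ is a homomorphism on $G_n$. The resulting homomorphism $G\to\Z_2$ factors through $A$ because $H$ is perfect.

If $x=\deg g\in B$, then expanding (2.3) gives $b(x,x)^{-1}b(x,x)^{-1}b(x,x)$. This proves the last assertion.
\epf

\hd{Theorem 2.3.}
{\it Every extension $\wt H$ of $H$ is the restriction of an $\varepsilon$-graded extension of $G$, with $\varepsilon$ given by {\rm(2.3)}.}

\pf
Fix a cocycle for $\wt H$. Consider its prolongations to cocycles on canonical subgroups that have the form $(-1)^{\varepsilon(x)\varepsilon(y)}$. The given cocycle is one of them. By Zorn's lemma there is a maximal one, defining an extension $\wt N$ of $N=G^B$.

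{\it Step 1: an action of $G$ on $\wt N$.}
For $g\in G$ and $h\in\wt N$, choose $g_1\in G$ of degree $-\deg g$, disjoint from $g$ and $h$. Let $k\in\wt H$ be a lift of $gg_1$, and put
\[
\theta_g(h)=(-1)^{|g||h|}\,khk^{-1}.
\]
Two choices of $k$ differ on the right by an element of $\wt H$ disjoint from $h$. So $\theta_g(h)$ is well defined. One choice of $g_1$ serves for finitely many $h$ at once. It follows that $\theta$ is an action of $G$ on $\wt N$ by automorphisms that fix $\U$ pointwise and lift conjugation. If $g\in N$, then $g_1\in N$, and a lift of $g_1$ conjugates $h$ to $(-1)^{|g||h|}h$. So in this case $\theta_g$ is conjugation by a lift of $g$.

{\it Step 2: adjoining one element.}
Suppose that $g\in G\setminus N$, and let $l$ be the order of $\deg g$ in $A/B$. If $l=\infty$, put $\wt N'=\wt N\rtimes_{\theta_g}\Z$.

If $l<\infty$, let $a\in\wt N$ be a lift of $g^l$. Then $\theta_g^l$ is conjugation by $a$. Since $g'^{\,l}\in N$ is disjoint from $g^{-1}g''\in H$, formula (2.3) gives
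\[
(-1)^{l|g|}=\langle g^{-1}g'',\,g^{-l}g'^{\,l}\rangle=\langle g^{-1}g'',\,g^{-l}\rangle=\langle gg''^{\,-1},\,g^l\rangle .
\]
Taking $g_1=g''^{\,-1}$ in Step 1, we get $\theta_g(a)=a$. These are the two conditions for a cyclic extension. So there is a group $\wt N'=\langle\wt N,\tilde g\rangle$, containing $\wt N$ with index $l$, in which $\tilde gh\tilde g^{-1}=\theta_g(h)$ and $\tilde g^l=a$.

In both cases $\wt N'$ is an extension of $G^{B+\Z x}$, where $x=\deg g$. Let $b'$ be its form. For $h\in\wt N$ disjoint from $g$ we have $\theta_g(h)=(-1)^{|g||h|}h$ by (1.1). So $b'(x,y)=(-1)^{\varepsilon(x)\varepsilon(y)}$ for $y\in B$. Lemma 2.2 gives $b'(x,x)=(-1)^{\varepsilon(x)}$. Thus $b'$ has the required shape, contrary to maximality. Hence $N=G$.
\epf

\hd{2.3. All spin types.}
Let $\omega:B\times B\to\U$ be a normalized 2-cocycle. Restrict $\wt G(\wt T,\varepsilon)$ to $N=G^B$ and give it the new product $g*h=\omega(\deg g,\deg h)\,gh$. This is an extension $\wt N(\wt T,\varepsilon,\omega)$ of $N$, with form
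\[
b(x,y)=(-1)^{\varepsilon(x)\varepsilon(y)}\,\omega(x,y)\,\omega(y,x)^{-1}.\tag{2.4}
\]

\hd{Theorem 2.4.}
{\it {\rm(i)} This construction gives a bijection
\[
H^2(T,\U)\times{\rm Hom}(A,\Z_2)\times H^2(B,\U)\longrightarrow H^2(N,\U).
\]

{\rm(ii)} For $\wt N=\wt N(\wt T,\varepsilon,\omega)$ we have $B_0\subset\ker\varepsilon$, and $\wt N_0$ is isomorphic to the restriction of $\wt G(\wt T,\varepsilon)$ to $N_0$.}

\pf
We use two standard facts. First, since $H$ is perfect, the inflation--restriction sequence
\[
0\to H^2(B,\U)\to H^2(N,\U)\to H^2(H,\U)
\]
is exact. Second, since $\U$ is divisible, a symmetric $\U$-valued 2-cocycle on an abelian group is a coboundary.

(i) Surjectivity follows from Theorem 2.3, Proposition 2.1 and the exact sequence. For injectivity, note that the restriction to $H$ determines $\varepsilon$, by Lemma 2.2. Two $\varepsilon$-graded extensions of $G$ with the same restriction to $H$ differ by a cocycle inflated from $A$. This cocycle is symmetric because the two forms agree, so the extensions are isomorphic. Thus $[\wt T]$ is determined. Then so is $[\omega]$, because inflation is injective.

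(ii) For $x\in B_0$ we have $1=b(x,x)=(-1)^{\varepsilon(x)}$. By (2.4), $\omega$ is then symmetric on $B_0$, hence a coboundary there.
\epf

\part{\Large Spin characters of canonical subgroups of $\Sy_\infty(T)$}

\section{\large Preliminaries to Part II}

\hd{3.1. Supports and the criterion for extremality.}
For an extension $\wt L$, let $K(\wt L)$ be the set of positive-definite central functions $f$ with $f(zg)=zf(g)$ for $z\in\U$. Let $K_1(\wt L)$ be the subset where $f(e)=1$; it is convex and compact for pointwise convergence. Its extreme points are the {\it spin characters}, and they form the set $E(\wt L)$.

The GNS representation of $f\in K_1(\wt L)$ generates a von Neumann algebra $M$ with a faithful normal tracial state $\tr$ extending $f$. As is well known, $f$ is extremal if and only if $M$ is a factor. We denote a group element and its image in $M$ by the same letter.

In this subsection $\wt N$ is any extension of a canonical subgroup.

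\hd{Lemma 3.1.}
{\it Every $f\in K(\wt N)$ vanishes outside $\wt N_0$. Restriction is an affine bijection $K_1(\wt N)\to K_1(\wt N_0)$.}

\pf
If $g\notin\wt N_0$, then some $h\in\wt N$ disjoint from $g$ conjugates $g$ to $zg$ with $z\ne1$. So $f(g)=0$.

Conversely, the extension by zero of $f\in K_1(\wt N_0)$ is positive definite. Let $g\in\wt N$ and $h\in\wt N_0$. Take $g_1\in\wt N$ of degree $-\deg g$, disjoint from $h$. By (1.1), $ghg^{-1}=(gg_1)h(gg_1)^{-1}$, and $gg_1\in\wt N_0$. So the extension by zero is central.
\epf

\hd{Theorem 3.2.}
{\it A function $f\in K_1(\wt N)$ is extremal if and only if
\[
f(gh)=f(g)f(h)\quad\text{for all disjoint }g,h\in\wt N_0.\tag{EF}
\]}

\pf
By Lemma 3.1 we may assume that $N=N_0$. Let $M$ be a factor. Choose lifts $\sigma_k$ of even permutations that are disjoint from $g$ and move $\supp h$ beyond $k$. Put $h_k=\sigma_kh\sigma_k^{-1}$. Then $\tr(gh_k)=\tr(gh)$. Each element of $\wt N$ commutes with $h_k$ for large $k$. So every weak cluster point of $(h_k)$ is central in $M$, and it equals the scalar $\tr(h)$. This gives (EF).

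Conversely, assume (EF), and let $Z\in M$ be a central projection. Approximate $Z$ in $\|\cdot\|_2$ by a linear combination $a$ of group elements. Conjugating by a lift of a suitable even permutation gives an equally good approximation $a'$, whose terms are disjoint from those of $a$. Then $\tr(aa')=\tr(a)^2$. In the limit $\tr(Z)=\tr(Z)^2$, so $Z$ is $0$ or $1$.
\epf

\hd{3.2. Graded extensions and heredity.}
In this subsection $\wt G$ is an $\varepsilon$-graded extension of $G$. By Lemma 3.1, every element of $K(\wt G)$ vanishes on odd elements.

\hd{Lemma 3.3.}
{\it If $f\in E(\wt G)$ and $g_1,\ldots,g_k\in\wt G$ are pairwise disjoint, then $f(g_1\cdots g_k)=\prod_jf(g_j)$.}

\pf
If all $g_j$ are even, this is (EF). If some $g_j$ is odd, then the right side vanishes. In that case the product $g=g_1\cdots g_k$ is either odd or satisfies $g_jgg_j^{-1}=-g$. So the left side vanishes too.
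\epf

For a subgroup $B_0\subset A$, let $B_0^\perp$ be the group of homomorphisms $A\to\U$ trivial on $B_0$. We regard them as functions on $\wt G$ through the degree.

\hd{Theorem 3.4.}
{\it Let $B_0\subset\ker\varepsilon$ be a subgroup, and let $\wt L\subset\wt G$ be the inverse image of $G^{B_0}$. Restriction maps $E(\wt G)$ onto $E(\wt L)$. Two spin characters $f_1,f_2$ have the same restriction if and only if $f_2=\xi f_1$ for some $\xi\in B_0^\perp$.}

\pf
By Theorem 3.2, the restriction of a spin character is a spin character. Let $f\in E(\wt L)$. The argument of Lemma 3.1 shows that its extension by zero lies in $K_1(\wt G)$. So the elements of $K_1(\wt G)$ that restrict to $f$ form a non-empty compact face. By the Krein--Milman theorem this face meets $E(\wt G)$.

Suppose that $f_1=f_2$ on $\wt L$. Let $g,h\in\wt G$ satisfy $\deg g-\deg h\in B_0$, and let $h_0$ be a conjugate of $h$ disjoint from $g$. Then $gh_0^{-1}\in\wt L$, and Lemma 3.3 gives
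\[
f_1(g)\overline{f_1(h)}=f_1(gh_0^{-1})=f_2(gh_0^{-1})=f_2(g)\overline{f_2(h)}.
\]
Hence $|f_1|=|f_2|$. Moreover, where $f_1(g)\neq0$, the ratio $f_2(g)/f_1(g)$ depends only on the class of $\deg g$ in $A/B_0$. By Lemma 3.3, the classes that occur form a subgroup, and the ratio is a homomorphism from it to $\U$. Extend this homomorphism to $A/B_0$ to get $\xi$. The converse is clear.
\epf

\hd{Lemma 3.5.}
{\it Let $\wt L=\wt L_1\wt L_2$ be an extension with a parity homomorphism. Suppose that $\wt L_1\cap\wt L_2=\U$ and that $gh=(-1)^{|g||h|}hg$ for $g\in\wt L_1$, $h\in\wt L_2$. If $f_i\in K(\wt L_i)$ vanish on odd elements, then $f(gh)=f_1(g)f_2(h)$ defines an element of $K(\wt L)$ that vanishes on odd elements.}

\pf
A sign arising from a reordering always multiplies a value of $f_1$ or $f_2$ at an odd element. Hence $f$ is central, and $f((gh)^{-1}g'h')=f_1(g^{-1}g')f_2(h^{-1}h')$. Positive definiteness follows from the Schur product theorem.
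\epf

\section{\large Parameter spaces and the character formula}

\hd{4.1. Parameters.}
Fix $\wt T$ and $\varepsilon$, and put $\wt G=\wt G(\wt T,\varepsilon)$. A {\it spin representation} of $\wt T$ is a unitary representation $\pi$ with $\pi(z)=z$ for $z\in\U$. A {\it graded} spin representation is a pair $(\pi,\Pi)$, where $\Pi$ is a self-adjoint unitary with $\Pi\pi(t)=(-1)^{|t|}\pi(t)\Pi$. Irreducibility and equivalence of pairs refer to $\pi$ and $\Pi$ together.

\hd{Notation 4.1.}
If $\nu=0$, let $\cK$ be the set of classes $V=(\pi,\Pi)$ of finite-dimensional irreducible graded spin representations of $\wt T$, and put
\[
\chi_V^{(\ell)}(t)=\Tr\big(\pi(t)\Pi^{\ell-1}\big).
\]
If $\nu=1$, let $\cK$ be the set of classes $V=\pi$ of finite-dimensional irreducible spin representations of $\wt T$, and put
\[
\chi_V^{(\ell)}(t)=\lambda_\ell\Tr\pi(t),\qquad\lambda_\ell=(-1)^{[(\ell-1)/2]}\,2^{-(\ell-1)/2}.
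\]
The parameter space $\cP=\cP(\wt T,\varepsilon)$ consists of the pairs $C=(\gamma;\mu)$ such that
\begin{itemize}
\item $\gamma=(\gamma_{V,i})_{V\in\cK,\,i\ge1}$ with $\gamma_{V,1}\ge\gamma_{V,2}\ge\cdots\ge0$;
\item $\mu\in K(\wt T)$ vanishes on odd elements;
\item $\sum_{V,i}\gamma_{V,i}\dim V+\mu(e)=1$.
\end{itemize}
For $\ell\ge1$ and $t\in\wt T$ put
\[
\varphi_\ell(t)=
\begin{cases}
\displaystyle\sum_{V,i}\gamma_{V,i}^{\,\ell}\,\chi^{(\ell)}_V(t)+\delta_{\ell,1}\,\mu(t)&\text{if $|t|+\nu(\ell-1)$ is even},\\[1ex]
0&\text{otherwise}.
\end{cases}\tag{4.1}
\]

A homomorphism $\xi:A\to\U$ is determined by $\zeta(t)=\xi(t_1)$ and $\kappa=\xi(s_1)=\pm1$. It acts on $\cK$ by
\[
(\pi,\Pi)\mapsto(\zeta\pi,\kappa\Pi)\quad(\nu=0),\qquad
\pi\mapsto\zeta\kappa^{|\cdot|}\pi\quad(\nu=1).
\]
It acts on $\cP$ by permuting the indices of $\gamma$ accordingly and replacing $\mu$ by $\zeta\mu$. This multiplies $\varphi_\ell(t)$ by $\zeta(t)\kappa^{\ell-1}$.

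\hd{4.2. The classification.}
The {\it basic element} on the interval $[a,a+\ell-1]$ with entry $t\in\wt T$ is $t_ar_ar_{a+1}\cdots r_{a+\ell-2}$. Its parity is $|t|+\nu(\ell-1)$. A {\it standard element} is a product of basic elements on disjoint intervals. By the usual description of conjugacy classes in wreath products, every element of $\wt G_n$ is conjugate in $\wt G_n$ to a standard element.

\hd{Theorem 4.2.}
{\it For each $C\in\cP$ there is a unique $f_C\in E(\wt G)$ whose value on a standard element $g_1\cdots g_k$, with lengths $\ell_j$ and entries $t^{(j)}$, is
\[
f_C(g_1\cdots g_k)=\prod_{j=1}^k\varphi_{\ell_j}\big(t^{(j)}\big).\tag{4.2}
\]
The map $C\mapsto f_C$ is a bijection $\cP\to E(\wt G)$, and $f_{\xi C}=\xi f_C$.}

\medskip
The last identity follows from (4.2). The rest is proved in \S5 for $\nu=0$ and in \S6 for $\nu=1$. Our main result is the following consequence.

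\hd{Theorem 4.3.}
{\it Let $T$ be any group, let $N=G^B$ be any canonical subgroup of $\Sy_\infty(T)$, and let $\wt N$ be any extension of $N$. Write $\wt N\cong\wt N(\wt T,\varepsilon,\omega)$, and let $B_0$ be the radical of the form {\rm(2.4)}. Fix any isomorphism of extensions between $\wt N_0$ and the restriction of $\wt G(\wt T,\varepsilon)$ to $N_0$. For $C\in\cP(\wt T,\varepsilon)$ put
\[
F_C=f_C\ \text{ on }\wt N_0,\qquad F_C=0\ \text{ on }\wt N\setminus\wt N_0 .
\]
Then $C\mapsto F_C$ induces a bijection}
\[
\cP(\wt T,\varepsilon)\big/B_0^\perp\ \longrightarrow\ E(\wt N).
\]

\pf
The data and the isomorphism exist by Theorem 2.4. Lemma 3.1 identifies $E(\wt N)$ with $E(\wt N_0)$. Theorem 3.4 identifies $E(\wt N_0)$ with $E(\wt G)/B_0^\perp$. Now apply Theorem 4.2.
\epf

\hd{Note 4.4.}
Suppose that $\wt N$ carries a group topology. A positive-definite function dominated by a continuous one is continuous, so the continuous elements of $K_1(\wt N)$ form a face. Hence the spin characters of the topological group are exactly those $F_C$ that are continuous.

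\section{\large Spin characters of graded extensions with $\nu=0$}

Let $\nu=0$. The $r_i$ generate a copy of $\Sy_\infty$ in $\wt G$, and we write $r_i=s_i$. Permutations have parity $0$, and $\sigma t_j\sigma^{-1}=t_{\sigma(j)}$ holds in $\wt G$.

\hd{5.1. Construction of $f_C$.}
Let $C=(\gamma;\mu)\in\cP$. Let $(\cV,\pi,\Pi)$ be the Hilbert sum containing one copy of $V$ for each pair $(V,i)$ with $\gamma_{V,i}>0$. Let $\Gamma$ be the operator equal to $\gamma_{V,i}$ on that copy. It is positive and of trace class, and it commutes with $\pi$ and $\Pi$.

Let $t_j$ act on $\cV^{\otimes n}$ by
\[
(\Pi^{|t|})^{\otimes(j-1)}\otimes\pi(t)\otimes1^{\otimes(n-j)}.
\]
Let $s_j$ exchange the factors $j$ and $j+1$, with a minus sign when both vectors lie in the $(-1)$-eigenspace of $\Pi$. The relations (2.1) and (2.2) hold, so $\wt G_n$ acts on $\cV^{\otimes n}$. This action commutes with $\Gamma^{\otimes n}$. Hence
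\[
\psi_n(g)=\Tr\big(g\,\Gamma^{\otimes n}\big)
\]
belongs to $K(\wt G_n)$. It vanishes on odd elements, since they anticommute with $\Pi^{\otimes n}$.

Let $g=g_1\cdots g_k$ be standard, with intervals that partition $[1,n]$. We claim that
\[
\psi_n(g)=\prod_j\Tr\big(\pi(t^{(j)})\,\Gamma^{\ell_j}\,\Pi^{\ell_j-1}\big).\tag{5.1}
\]
The operator $g$ is a tensor product over the intervals. If $g_j$ is odd, then the $j$-th factor anticommutes with $\Pi^{\otimes\ell_j}$, and both sides vanish. If all $g_j$ are even, it suffices to treat $g=t_1s_1\cdots s_{\ell-1}$. Use an orthonormal basis of common eigenvectors of $\Gamma$ and $\Pi$. A diagonal matrix entry of $g$ can be non-zero only at a vector $v^{\otimes\ell}$. On this vector the cycle acts by the $(\ell-1)$-st power of the $\Pi$-eigenvalue of $v$. Summing over $v$ gives (5.1).

Conjugation by permutations transports $\psi_n$ to a well-defined function $\psi_J\in K(\wt G_J)$ for every set $J$ with $n$ elements. We put $\psi_\emptyset(z)=z$ on $\U$. For $I\subset[1,n]$, put $J=[1,n]\setminus I$. Let $\wt L_I$ be the subgroup generated by $\wt G_J$ and the $\wt T_j$ with $j\in I$. By Lemma 3.5,
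\[
f_I\Big(\prod_{j\in I}t^{(j)}_j\cdot h\Big)=\prod_{j\in I}\mu\big(t^{(j)}\big)\cdot\psi_J(h)\qquad(h\in\wt G_J)
\]
defines an element of $K(\wt L_I)$. Extend it by zero to $\wt G_n$, and put $f^{(n)}=\sum_If_I$.

Each $f_I$ is positive definite. It is invariant under conjugation by all $\wt T_j$ with $j\le n$, because these lie in $\wt L_I$. Conjugation by $\Sy_n$ permutes the $f_I$. So $f^{(n)}\in K(\wt G_n)$.

A standard element as in (5.1) lies in $\wt L_I$ exactly when $I$ is a union of its one-point intervals. Summing over $I$ therefore gives (4.2). Since $\varphi_1(e)=1$, the functions $f^{(n)}$ are compatible, and they define $f_C\in K_1(\wt G)$.

Finally, let $g$ and $h$ be disjoint and even. After conjugating by a permutation, we may assume that they are supported in disjoint intervals. Each can then be conjugated to a standard element within its own interval without changing the other. So (4.2) implies (EF), and $f_C\in E(\wt G)$.

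\hd{5.2. Limits of transpositions.}
Now let $f\in E(\wt G)$ be arbitrary, with factor $M$ and trace $\tr$. For $g,h\in\wt G$, the number $\tr(g\,(j\ k)\,h)$ is independent of $k$ for large $k$. So the weak limit
\[
O_j=\lim_{k\to\infty}(j\ k)\in M
\]
exists. It is a self-adjoint contraction, and $\sigma O_j\sigma^{-1}=O_{\sigma(j)}$. It commutes with every group element whose support avoids $j$, hence with every $O_k$.

For a finite set $J$, let $M_J$ be the von Neumann algebra generated by the even elements of $\wt G_J$ and the $O_j$ with $j\in J$. It commutes with all group elements supported outside $J$, and with $M_{J'}$ if $J\cap J'=\emptyset$. For $y\in M_J$ we have
\begin{align*}
\tr(yy')&=\tr(y)\tr(y')&&(y'\in M_{J'},\ J\cap J'=\emptyset),\tag{5.2}\\
\tr\big(y\,(j\ k)\big)&=\tr(yO_j)&&(j\in J,\ k\notin J).\tag{5.3}
\end{align*}
Equation (5.2) follows by moving $J'$ to infinity, as in the proof of Theorem 3.2. Equation (5.3) holds because its left side does not depend on $k\notin J$.

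Put $O=O_1$, and identify $\wt T$ with $\wt T_1$. Let $\cM$ be the von Neumann algebra generated by $O$ and $\wt T$, and put $\cM^0=M_{\{1\}}\subset\cM$.

\hd{Lemma 5.1.}
{\it For $t\in\wt T$ we have $tOt^{-1}=(-1)^{|t|}O$.}

\pf
For distinct $1,k,l$,
\[
(1\ k)\,t_1\,(1\ l)\,t_1^{-1}=(1\ k)\,t_1t_l^{-1}(1\ l)=(-1)^{|t|}\,t_l^{-1}(1\ k)(1\ l)\,t_l .
\]
Take traces, and let $l\to\infty$ and then $k\to\infty$. The self-adjoint operator $O'=(-1)^{|t|}tOt^{-1}$ thus satisfies $\tr(OO')=\tr(O^2)=\tr(O'^2)$. Hence $\|O-O'\|_2=0$.
\epf

So $O$ is central in $\cM^0$, and $|O|$ is central in $\cM$. For $y\in\cM^0$, put $y_j=\sigma y\sigma^{-1}\in M_{\{j\}}$, where $\sigma$ is any permutation with $\sigma(1)=j$.

\hd{Lemma 5.2.}
{\it For $y^{(1)},\ldots,y^{(\ell)}\in\cM^0$,}
\[
\tr\big(y^{(1)}_1\cdots y^{(\ell)}_\ell\,s_1\cdots s_{\ell-1}\big)=\tr\big(O^{\ell-1}y^{(\ell)}\cdots y^{(1)}\big).
\]

\pf
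Let $\ell\ge2$. Move $y^{(\ell)}_\ell$ to the right past the cycle, where it becomes $y^{(\ell)}_{\ell-1}$. By (5.3), we may then replace $s_{\ell-1}$ by $O_{\ell-1}$ under the trace. We obtain the same expression of length $\ell-1$, with $y^{(\ell-1)}$ replaced by $Oy^{(\ell)}y^{(\ell-1)}$. Now use induction.
\epf

\hd{5.3. Integrality and completeness.}
Put $\Pi={\rm sgn}(O)$. For $\delta>0$ let $P_\delta$ be the spectral projection of $|O|$ for $[\delta,1]$, and let $P_0$ be the projection onto $\ker O$. These projections lie in $\cM^0$ and are central in $\cM$.

\hd{Lemma 5.3.}
{\it If $Q\in\cM^0$ is a projection with $Q\le P_\delta$, $\delta>0$, then $d(Q):=\tr(Q|O|^{-1})$ is a non-negative integer.}

\pf
Since $\Pi$ commutes with $Q$, we may split $Q$ and assume that $\Pi Q=\eta Q$ with $\eta=\pm1$. Put $u=Q|O|^{-1}\in\cM^0$ and $d=\tr(u)$. Then $u\ge0$ and $O^{\ell-1}u^\ell=\eta^{\ell-1}u$.

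Let $k(\sigma)$ be the number of cycles of $\sigma\in\Sy_n$, fixed points included. By (5.2) and Lemma 5.2,
\[
\tr(u_1\cdots u_n\,\sigma)=\eta^{\,n-k(\sigma)}\,d^{\,k(\sigma)}.
\]
The element $Y=\frac1{n!}\sum_\sigma(-\eta)^{n-k(\sigma)}\sigma$ is a projection. It is the antisymmetrizer if $\eta=1$ and the symmetrizer if $\eta=-1$. Also $u_1\cdots u_n\ge0$. Therefore
\[
0\le\tr(u_1\cdots u_nY)=\frac1{n!}\sum_{\sigma}(-1)^{n-k(\sigma)}d^{\,k(\sigma)}=\frac{d(d-1)\cdots(d-n+1)}{n!}
\]
for every $n$. This forces $d\in\{0,1,2,\ldots\}$.
\epf

The function $d$ is additive, it is at least $1$ on non-zero projections, and $d(P_\delta)\le1/\delta$. So $P_\delta\cM^0$ contains at most $1/\delta$ pairwise orthogonal non-zero projections. It is therefore finite-dimensional.

If $\wt T$ has no odd element, then $\cM=\cM^0$. Otherwise fix an odd $t$. By Lemma 5.1, $\cM^0+\cM^0t$ is a weakly dense $*$-subalgebra of $\cM$. So $P_\delta\cM=P_\delta\cM^0+P_\delta\cM^0t$, and the second summand anticommutes with $\Pi$. In both cases $P_\delta\cM$ is finite-dimensional, and its elements that commute with $\Pi$ lie in $\cM^0$.

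It follows that $(1-P_0)\cM$ is a direct sum of at most countably many full matrix algebras ${\rm End}(V_k)$. On $V_k$, the operator $|O|$ is a scalar $x_k>0$. So the images $\pi_k(t)$ of $t$ and $\Pi_k$ of $\Pi$ generate ${\rm End}(V_k)$, and $(\pi_k,\Pi_k)$ is an irreducible graded spin representation.

The rank-one projection $Q$ onto an eigenvector of $\Pi_k$ lies in $\cM^0$. By Lemma 5.3, $\tr(Q)=m_kx_k$ with a positive integer $m_k$. Hence $\tr=m_kx_k\Tr$ on ${\rm End}(V_k)$. For all $t\in\wt T$ we get
\[
\tr(O^{\ell-1}t)=\sum_km_k\,x_k^{\,\ell}\,\Tr\big(\pi_k(t)\Pi_k^{\ell-1}\big)+\delta_{\ell,1}\tr(P_0t).\tag{5.4}
\]

Put $\mu(t)=\tr(P_0t)$, an element of $K(\wt T)$. For odd $t$ we have $\tr(t)=0$ and $\Tr\pi_k(t)=0$, so $\mu(t)=0$ by (5.4). For each $V\in\cK$, list the numbers $x_k$ with $V_k\cong V$ in decreasing order, each repeated $m_k$ times, and add zeros if the list is finite. Call the result $(\gamma_{V,i})_i$. Taking $\ell=1$ and $t=e$ in (5.4) shows that $C=(\gamma;\mu)\in\cP$.

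By Lemma 5.2 and (5.4), $f=f_C$ on even basic elements. Both functions vanish on odd elements. Lemma 3.3 now gives $f=f_C$.

\hd{5.4. Uniqueness of the parameter.}
Suppose that $f_C=f_{C'}$, so that $\varphi_\ell=\varphi'_\ell$ for all $\ell$. Put $m_V(x)=\#\{i\,;\,\gamma_{V,i}=x\}$ for $x>0$, and define $m'_V(x)$ likewise. Only finitely many weights exceed any given positive number. So if $\gamma\ne\gamma'$, there is a largest $x>0$ with $m_V(x)\ne m'_V(x)$ for some $V$.

Divide $\varphi_\ell-\varphi'_\ell$ by $x^\ell$, and let $\ell\to\infty$ with $\ell-1\equiv a\pmod2$. By dominated convergence we obtain the finite relation
\[
\sum_V\big(m_V(x)-m'_V(x)\big)\Tr\big(\pi_V(t)\Pi_V^{\,a}\big)=0\qquad(t\in\wt T,\ a=0,1).
\]
These traces are the characters of inequivalent irreducible representations of $\wt T\rtimes\Z_2$, where $\Z_2$ acts by $t\mapsto(-1)^{|t|}t$. They are linearly independent, a contradiction. So $\gamma=\gamma'$, and $\varphi_1=\varphi'_1$ then gives $\mu=\mu'$. This proves Theorem 4.2 for $\nu=0$.
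\epf

\section{\large Spin characters of graded extensions with $\nu=1$}

\hd{6.1. Reduction to $\nu=0$.}
Let $\nu=1$. Adjoin to $\wt T$ an odd element $c$ with $c^2=1$ and $ctc=(-1)^{|t|}t$. This gives an extension $\wt T^\sharp$ of $T\times\Z_2$ with a parity. Let $\wt G^\sharp$ be the graded extension of $\Sy_\infty(T\times\Z_2)$ built from $\wt T^\sharp$ with $\nu^\sharp=0$.

Let $R$ and $R^\sharp$ be the twisted group $*$-algebras of $\wt G$ and $\wt G^\sharp$, in which $z\in\U$ is identified with the scalar $z$. Their tracial states are $K_1(\wt G)$ and $K_1(\wt G^\sharp)$.

Let $Cl$ be the Clifford algebra on anticommuting self-adjoint unitaries $c_1,c_2,\ldots$. It has the basis of ordered monomials $c_I$, and its trace $\tr_{Cl}$ takes the constant term. In the graded tensor product $R\,\widehat\otimes\,Cl$ we have $c_jg=(-1)^{|g|}gc_j$ for $g\in\wt G$. Put $u_k=(c_k-c_{k+1})/\sqrt2$ and $i=\sqrt{-1}$.

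\hd{Lemma 6.1.}
{\it The assignments $t_j\mapsto t_j$, $c_j\mapsto c_j$, $s_k\mapsto i\,r_ku_k$ define a $*$-isomorphism $R^\sharp\to R\,\widehat\otimes\,Cl$. Under it, $f\mapsto f^\sharp=f\otimes\tr_{Cl}$ is an affine bijection $K_1(\wt G)\to K_1(\wt G^\sharp)$.}

\pf
The $u_k$ are odd self-adjoint unitaries. They satisfy the relations (2.2) with $\nu=1$, and $u_kc_ju_k=-c_{s_k(j)}$. They anticommute with all $r_l$. It follows that the elements $ir_ku_k$ are self-adjoint unitaries satisfying the Coxeter relations. It also follows that $ir_ku_k$ conjugates $t_j$ to $t_{s_k(j)}$ and $c_j$ to $c_{s_k(j)}$. So the homomorphism exists by Proposition 2.1.

Fix $d\in\wt D\cap\wt G_n$ and $\sigma\in\Sy_n$. The elements $d\sigma c_I$ with $I\subset[1,n]$ are sent to $d\tilde\sigma wc_I$. Here $\tilde\sigma\in\wt G$ is a lift of $\sigma$, and $w$ is invertible in the algebra $Cl_n$ generated by $c_1,\ldots,c_n$. These images form a basis of $d\tilde\sigma\,Cl_n$. So the homomorphism is bijective.

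Let $I\ne\emptyset$. Conjugating $gc_I$ by $c_j$ with $j\in I$, and by $c_j$ with $j\notin I$, multiplies it by opposite signs. So every trace vanishes on $gc_I$, and every tracial state has the form $f\otimes\tr_{Cl}$. Conversely, each $f\in K_1(\wt G)$ vanishes on odd elements. So $f\otimes\tr_{Cl}$ is a tracial state by Lemma 3.5, applied to $\wt G$ and the group $\{zc_I\}$.
\epf

\hd{6.2. Translation of the parameters.}
Put $t^\sharp=t$ for even $t\in\wt T$ and $t^\sharp=itc$ for odd $t$. Then $t\mapsto t^\sharp$ is an isomorphism from $\wt T$ onto the even subgroup of $\wt T^\sharp$, and $ct^\sharp c=(-1)^{|t|}t^\sharp$.

In a graded spin representation $V^\sharp=(\pi^\sharp,\Pi)$ of $\wt T^\sharp$, the element $c$ exchanges the two eigenspaces of $\Pi$. The $(+1)$-eigenspace carries the spin representation $V$ of $\wt T$ given by $\pi(t)=\pi^\sharp(t^\sharp)$. Induction from the even subgroup reverses this construction. So $V^\sharp\leftrightarrow V$ is a bijection $\cK^\sharp\to\cK$, and
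\[
\dim V^\sharp=2\dim V,\qquad\Tr\big(\pi^\sharp(t^\sharp)\Pi^L\big)=\big(1+(-1)^{|t|+L}\big)\Tr\pi(t).
\]
Likewise, $\mu(t)=\mu^\sharp(t^\sharp)$ matches the functions $\mu^\sharp\in K(\wt T^\sharp)$ vanishing on odd elements with the functions $\mu\in K(\wt T)$ vanishing on odd elements. Indeed, invariance of $\mu^\sharp$ under $c$ means exactly that $\mu$ vanishes on odd elements.

Putting $\gamma_{V,j}=2\gamma^\sharp_{V^\sharp,j}$, we obtain a bijection $C^\sharp\leftrightarrow C$ of the parameter spaces. For $L=\ell-1$ and $|t|\equiv L\pmod2$ it gives
\[
\varphi^\sharp_\ell(t^\sharp)=2^{-L}\sum_{V,j}\gamma_{V,j}^{\,\ell}\Tr\pi_V(t)+\delta_{\ell,1}\mu(t)=\lambda_\ell\,\varphi_\ell(t),\tag{6.1}
\]
because $\lambda_\ell^2=2^{-L}$ and $\lambda_1=1$.

Keep the assumption $|t|\equiv L$. In $s_a\cdots s_{a+L-1}$, moving the factors $r_k$ to the left produces the scalar $i^L(-1)^{L(L-1)/2}$. This is $1$ for even $L$ and $i$ for odd $L$. In both cases
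\[
t^\sharp_a\,s_a\cdots s_{a+L-1}=\big(t_ar_a\cdots r_{a+L-1}\big)\cdot\big(c_a^{|t|}\,u_a\cdots u_{a+L-1}\big).
\]
Expand the second factor. Exactly one term is constant. In it, after the initial product $c_ac_a$ when $L$ is odd, consecutive factors pair off as $(-c_j)c_j$. So its trace is $(-1)^{[L/2]}2^{-L/2}=\lambda_\ell$. Thus
\[
f^\sharp\big(t^\sharp_as_a\cdots s_{a+L-1}\big)=\lambda_\ell\,f\big(t_ar_a\cdots r_{a+L-1}\big).\tag{6.2}
\]

By Lemma 6.1 and \S5, the elements $f\in E(\wt G)$ correspond bijectively to the parameters $C^\sharp$, hence to the parameters $C$. By (6.1) and (6.2), $f$ takes the value $\varphi_\ell(t)$ on even basic elements, and it vanishes on odd ones. Lemma 3.3 gives (4.2). This completes the proof of Theorem 4.2.
\epf

\section{\large Limits of irreducible spin characters}

Let $T$ be finite, and let $\wt N$ be any extension of a canonical subgroup $N$. Put $N_n=N\cap G_n$. Then $E(\wt N_n)$ is the finite set of normalized irreducible spin characters of $\wt N_n$. Let ${\rm Lim}(\wt N)$ be the set of pointwise limits of sequences $\chi_n\in E(\wt N_n)$.

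\hd{Theorem 7.1.}
{\it We have ${\rm Lim}(\wt N)=E(\wt N)$.}

\pf
If $g\notin\wt N_0$, the argument of Lemma 3.1 shows that every element of $K_1(\wt N_n)$ vanishes at $g$ for large $n$. So only $\wt N_0$ matters.

Let $g,h\in\wt N_0$ be disjoint. We claim that, for large $n$ and every $F\in K_1(\wt N_n)$,
\[
\Big|\frac1{|N_n|}\sum_{k\in N_n}F\big(g\,\tilde kh\tilde k^{-1}\big)-F(gh)\Big|\le\frac{2\,|\supp g|\,|\supp h|}{n}.\tag{7.1}
\]
Since $N_n$ is transitive on $[1,n]$, the proportion of $k$ for which $\tilde kh\tilde k^{-1}$ is not disjoint from $g$ is at most $|\supp g||\supp h|/n$. For any other $k$, there is $k_1\in G_n$ disjoint from $g$ such that $k_1^{-1}k$ is disjoint from $h$. Multiplying $k_1$ on the right by an element supported on two points outside $\supp g\cup\supp h$, we may assume that $k_1\in H$. By (1.1), $g\,\tilde kh\tilde k^{-1}=\tilde k_1\,gh\,\tilde k_1^{-1}$. This proves (7.1).

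For $F=\chi\in E(\wt N_n)$, the average in (7.1) equals $\chi(g)\chi(h)$ by Schur's lemma. So every limit satisfies (EF), and ${\rm Lim}(\wt N)\subset E(\wt N)$.

Conversely, let $f\in E(\wt N)$, and write $f|_{\wt N_n}=\sum_\chi p_n(\chi)\chi$ with a probability vector $p_n$ on $E(\wt N_n)$. Let $h\in\wt N_0$, and let $g$ be a conjugate of $h^{-1}$ disjoint from $h$. By (7.1) and (EF),
\[
\sum_\chi p_n(\chi)|\chi(h)|^2\longrightarrow f(gh)=|f(h)|^2 .
\]
Hence $\sum_\chi p_n(\chi)|\chi(h)-f(h)|^2\to0$. Let $h_1,h_2,\ldots$ be lifts of all the elements of $N_0$. The $p_n$-mean of
\[
\sum_{j:\,h_j\in\wt N_n}2^{-j}|\chi(h_j)-f(h_j)|^2
\]
tends to $0$. Choose $\chi_n$ minimizing this sum. Then $\chi_n\to f$ pointwise.
\epf

\section{\large Summary for $G(m,p,\infty)$ and comparison with earlier works}

\hd{8.1. Parameter spaces for $G(m,p,\infty)$.}
Let $T=\Z_m=\langle y\rangle$ and $m=pq$. Then $G(m,p,\infty)=G^B$ with $B=\langle x\rangle\oplus\langle s\rangle$, where $x=\deg(y_1^p)$ has order $q$. Let $G^{\Al}(m,p,\infty)$ be the subgroup of elements whose permutation lies in $\Al_\infty$.

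We have $H^2(T,\U)=0$, so we may take $\wt T=T\times\U$. The group $H^2(B,\U)$ has order $2$ for even $q$ and is trivial for odd $q$. By Theorem 2.4, the spin types are given by the signs
\[
\beta_1=(-1)^\nu,\qquad\beta_2=(-1)^{|y|},\qquad\beta_3=b(x,s),
\]
subject only to $\beta_2=1$ for odd $m$ and $\beta_3=1$ for odd $q$.

These are the values of the spin type on the central elements $z_1,z_2,z_3$ of [9, \S15.2]. There $z_1$ is the commutator of lifts of two disjoint transpositions. Next, $z_2$ is the commutator of lifts of $y_1^{-1}y_2$ and $y_1^{-1}y_3$, as in (2.3). Finally, for even $q$, $z_3$ is the commutator of lifts of $y_1^p$ and $s_2$.

Write $\widehat T=\{\zeta^{(a)}\}$, where $\zeta^{(a)}(y)=e^{2\pi ia/m}$. The function $\mu$ is a non-negative combination of the $\zeta\in\widehat T$. If $\beta_2=-1$, the coefficients of $\zeta$ and $\zeta\zeta^{(m/2)}$ in it are equal. The remaining data of Notation 4.1 are listed below. The last column names the corresponding parameter space of [9].

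\[
\begin{array}{|c|c|c|c|c|}
\hline
(\beta_1,\beta_2)&\cK&\dim V&\chi_V^{(\ell)}(t)\ \ \text{for }|t|+\nu(\ell-1)\text{ even}&\cP\\
\hline\hline
(1,1)&\widehat T\times\{\pm1\}&1&(\pm1)^{\ell-1}\zeta(t)&\mathcal A(\widehat T)\\
(-1,1)&\widehat T&1&\lambda_\ell\,\zeta(t)&\mathcal C(\widehat T)\\
(1,-1)&\widehat T/\langle\zeta^{(m/2)}\rangle&2&\big(1+(-1)^{\ell-1}\big)\zeta(t)&\mathcal C(\widehat T^0)\\
(-1,-1)&\widehat T&1&\lambda_\ell\,\zeta(t)&\mathcal A(\widehat T^0)\\
\hline
\end{array}
\]
\begin{center}{\bf Table 8.1.}\ Parameter spaces for $T=\Z_m$.\end{center}

The form $b$ takes the values $\pm1$ and is determined by $b(s,s)=\beta_1$, $b(x,x)=\beta_2^{\,p}$ and $b(x,s)=\beta_3$. Its radical is therefore read off from a symmetric $2\times2$ matrix over $\Z_2$. Let $\kappa^{(a)}$ be the character of $A$ equal to $\zeta^{(a)}$ on $T$ and trivial on $s$, and let $\tau$ be the sign character.

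\[
\begin{array}{|c|c|c|c|}
\hline
(\beta_1,\beta_2^{\,p},\beta_3)&B_0&N_0&B_0^\perp\\
\hline\hline
(1,1,1)&B&G(m,p,\infty)&\langle\kappa^{(q)}\rangle\\
(-1,1,1)&\langle x\rangle&G^{\Al}(m,p,\infty)&\langle\kappa^{(q)},\tau\rangle\\
(1,-1,1)&\langle2x,s\rangle&G(m,2p,\infty)&\langle\kappa^{(q/2)}\rangle\\
(-1,-1,-1)&\langle x+s\rangle&G^{\langle x+s\rangle}&\langle\kappa^{(q/2)}\tau\rangle\\
\text{the other four}&\langle2x\rangle&G^{\Al}(m,2p,\infty)&\langle\kappa^{(q/2)},\tau\rangle\\
\hline
\end{array}
\]
\begin{center}{\bf Table 8.2.}\ Supports and symmetries for $G(m,p,\infty)$. The last three rows occur only for even $q$.\end{center}

By Theorem 4.3, the spin characters of $G(m,p,\infty)$ of type $(\beta_1,\beta_2,\beta_3)$ are the functions $F_C$ with $C\in\cP/B_0^\perp$. For $p=1$ this gives the parameter spaces of [9, Table 22.2].

\hd{8.2. The conjecture of Hirai and Hora.}
Let $p$ and $q$ be even, and put $N^*=G^{\Al}(m,2p,\infty)$. The quotient $G(m,p,\infty)/N^*\cong\Z_2\times\Z_2$ has an irreducible two-dimensional projective representation. It has spin type $\chi^{\rm VII}=(1,1,-1)$ for $G(m,p,\infty)$. Let $F^{\rm VII}$ be its normalized character, as in [9, \S15.5]. We regard all spin characters as functions on the representation group of $G(m,p,\infty)$, so that they can be multiplied.

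\hd{Theorem 8.3.}
{\it Let $\chi^0=(\beta_1,\beta_2,1)$ and $\chi=(\beta_1,\beta_2,-1)$. Multiplication by $F^{\rm VII}$ maps the set of spin characters of $G(m,p,\infty)$ of type $\chi^0$ onto the set of those of type $\chi$. Thus Conjecture {\rm15.17} of {\rm[9]} holds. Two spin characters have the same image if and only if they differ by a linear character of $G(m,p,\infty)/N^*$.}

\pf
The types $\chi^0$ and $\chi$ have the same $\wt T$ and $\varepsilon$, hence the same $\cP$. Since $\beta_2^{\,p}=1$, Table 8.2 shows that $N_0=N^*$ for $\chi$ and $N_0\supset N^*$ for $\chi^0$.

The function $F^{\rm VII}$ vanishes outside the inverse image of $N^*$. On that inverse image it is a linear character, because the representation acts there by scalars. So it defines an isomorphism between the extensions of $N^*$ of types $\chi^0$ and $\chi$. Use this isomorphism to transport the identification required in Theorem 4.3 from $\chi^0$ to $\chi$. Then
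\[
F^{\rm VII}\cdot F_C^{\chi^0}=F_C^{\chi}\qquad(C\in\cP).
\]
Both assertions now follow from Theorem 4.3.
\epf

\hd{8.3. Earlier works.}

\smallskip
{\bf Work of T.~Hirai and A.~Hora [9], and with E.~Hirai [8].}
These papers obtain the spin characters of $G(m,1,\infty)$ as limits of explicitly computed irreducible characters. They contain the support conditions, factorization criteria and limit theorem that Lemma 3.1 and Theorems 3.2 and 7.1 generalize. Theorem 3.4 extends their heredity principle, whose version for ordinary characters is in [7]. Changing the spin type by a two-dimensional representation is the device of [9, \S\S17--21]; Stembridge [16] used it for the hyperoctahedral groups. Part I of [9] also constructs the irreducible spin representations of the finite groups $G(m,1,n)$. We do not classify those of $G(m,p,n)$ for finite $n$, and Theorem 7.1 does not need them.

\smallskip
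{\bf Work of A.~V.~Dudko and N.~I.~Nessonov [4, 5].}
The ordinary characters of $\Sy_\infty(T)$ were found for separable topological groups $T$ in [4]. See also [2] for finite $T$ and [7] for compact $T$. For discrete $T$ this is the case $N=G$ of Theorem 4.3 with the trivial spin type. The paper [5] covers $N=G$ with $T=\Z_m$ and all spin types. That $O$ commutes with $T$ in the ungraded case is an observation of [4]. Lemma 5.1 is its graded form.

\smallskip
{\bf Sources of the methods.}
The operators $O_j$, and the use of symmetrizers to force integrality, come from Okounkov's proof [14] of Thoma's theorem, which builds on Olshanski's semigroup method. See also Gohm and K\"ostler [6]. The tensor construction in \S5.1 is a graded variant of the realizations used in [4], and \S7 follows the ergodic method of Vershik and Kerov [18]. For trivial $T$, the isomorphism in Lemma 6.1 is the known isomorphism between the Sergeev algebra and the graded product of the spin group algebra with a Clifford algebra; see [11]. Graded representations were applied to projective representations of finite wreath products by Hoffman and Humphreys [10], and spin characters of such groups are studied further in [12]. The multipliers of wreath products, of $G(m,1,n)$ and of $G(m,p,n)$ were computed by Blackburn [1], Davies and Morris [3] and Read [15]. What Part I adds is a uniform description for all canonical subgroups, together with the extension property in Theorem 2.4(ii).

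\end{document}
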